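\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\D{\mathcal D}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{A short proof of the generalized Costakis-Sambarino criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Costa's extension of the Costakis-Sambarino criterion to fractal sets of parameters. One explicit sequence of integers replaces the counting arguments of the original proof and makes its ordering hypothesis unnecessary. It follows that the products of Rolewicz operators indexed by a Cantor dust of ratio $1/4$ have a common hypercyclic vector.
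\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

\subsection{Linear dynamics and common universal vectors}

Let $X$ be a separable $F$-space, with $F$-norm $\|\cdot\|$. A vector $u\in X$ is \emph{universal} for a sequence $(T_n)_{n\in\NN}$ of operators on $X$ if $\{T_nu:n\in\NN\}$ is dense in $X$. When $T_n=T^n$, one says that $u$ is \emph{hypercyclic} for $T$. Suppose now that the operators $T_{n,\lambda}$ depend on a parameter $\lambda\in\Lambda\subset\RR^d$. They form a \emph{continuous family} if every map $(\lambda,u)\mapsto T_{n,\lambda}u$ is continuous on $\Lambda\times X$. A \emph{common universal vector} is one that is universal for $(T_{n,\lambda})_n$ for all $\lambda\in\Lambda$ at once. If $\Lambda$ is uncountable, the existence of such a vector depends on the geometry of $\Lambda$.

\subsection{Historical background and main results}

Abakumov and Gordon \cite{AG} found a common hypercyclic vector for the Rolewicz operators $e^xB$, $x>0$, where $B$ is the backward shift on $\ell_2$. Costakis and Sambarino \cite{CS} then gave a general criterion for families indexed by an interval. Their proof takes the times $n_k=Nk$ and covers a segment by consecutive intervals of length $\tau/n_k$, which is possible because the harmonic series diverges.

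Bayart, Costa and Menet \cite{BCM} introduced the homogeneous box dimension. For parameter sets of dimension at most $\gamma$, they proved a criterion with $\tau/n^\alpha$ in place of $\tau/n$, for any $\alpha<1/\gamma$. The critical exponent $\alpha=1/\gamma$ was reached by Costa \cite[Theorem 2.1]{Costa}, under an ordering hypothesis modelled on space-filling curves. That proof keeps the times $n_k=Nk$. It then needs a hierarchy of ranks and finenesses, a counting lemma and a case analysis to show that distant parameters receive distant times. We know of no other proof. In a different direction, the one-dimensional criterion was recently extended to lengths $\tau/F(n)$ with $\sum 1/F(n)=+\infty$ in \cite{CEMM}.

We prove Costa's theorem by changing the times. If every cell of the fractal splits into $r$ smaller cells and $N$ is a power of $r$, we take
\begin{equation}\label{eq:times}
n_k=Nk+\sum_{h\geq0}r^h\Big\lfloor\frac{k}{Nr^h}\Big\rfloor .
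\end{equation}
The required separation of the times can then be read from a single term of this formula. The ordering hypothesis is never used, so our Theorem \ref{thm:main} also applies to totally disconnected sets. Here is one consequence.

\begin{corollary}\label{cor:shifts}
Let $X=c_0$ or $\ell_p$, $1\leq p<+\infty$, and let $\alpha\in(0,1]$. For $x>0$, let $B_x$ be the weighted backward shift on $X$ whose weights satisfy $w_1(x)\cdots w_n(x)=\exp(xn^\alpha)$ for all $n$. If a compact set $\Lambda\subset(0,+\infty)^d$ has homogeneous box dimension at most $1/\alpha$, then the operators $B_{\lambda(1)}\times\cdots\times B_{\lambda(d)}$, $\lambda\in\Lambda$, have a dense $G_\delta$ set of common hypercyclic vectors.
\end{corollary}

The case of the Cantor dust of ratio $1/4$ answers \cite[Problem 6.1]{Costa}.

Three ingredients of our proof come from earlier work. The Baire argument is that of \cite{CS}; see also \cite[Chapter 7]{BM}. The covering, in which successive cells are refined to greater and greater depths, is a variant of the one in \cite[Section 5]{Costa}, where it is observed that the covering itself needs no ordering. The idea of a longer pause in $(n_k)$ on leaving a larger cell appears, in recursive form and below the critical exponent, in the proof of \cite[Theorem 1.5]{BCM}. What we add is formula \eqref{eq:times} and the observation that, on this covering, its pauses are affordable at the critical exponent. No result of these papers is used in our proofs.

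The proof of the criterion consists of Sections \ref{sec:criterion} and \ref{sec:lemma}. Sections \ref{sec:fractals} and \ref{sec:app} contain examples and applications, and Section \ref{sec:prob} an open problem.

\subsection{Notation and terminology}

We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$, and we give $\RR^d$ the maximum norm. By convention $T_{0,\lambda}=Id$. For an integer $r\geq2$, let $I_r=\{0,\dots,r-1\}$ be the set of digits in base $r$. Elements of $I_r^m$ are called \emph{words} of length $m$, and ${\bf ij}$ is the word ${\bf i}$ followed by the word ${\bf j}$.

\section{The generalized CS-Criterion}\label{sec:criterion}

\noindent{\bf Definition.} A compact set $\Lambda\subset\RR^d$ has \emph{homogeneous box dimension} (HBD) \emph{at most} $\gamma>0$ if there are an integer $r\geq2$, a number $\rho>0$ and, for each $m\geq1$, a covering $(\Lambda_{\bf i})_{{\bf i}\in I_r^m}$ of $\Lambda$ by compact sets, the \emph{cells of resolution $m$}, such that
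\begin{enumerate}[(i)]
\item $\diam(\Lambda_{\bf i})\leq\rho\, r^{-m/\gamma}$ for all ${\bf i}\in I_r^m$;
\item $\Lambda_{\bf ij}\subset\Lambda_{\bf i}$ for all non-empty words ${\bf i},{\bf j}$.
\end{enumerate}

This notion is from \cite{BCM}; as in \cite{Costa}, we allow the cells to leave $\Lambda$. The \emph{homogeneously ordered} box dimension of \cite{Costa} requires in addition that
\begin{enumerate}[(i),start=3]
\item $\Lambda_{{\bf i},\,a-1,\,r-1}\cap\Lambda_{{\bf i},\,a,\,0}\neq\varnothing$ for all words ${\bf i}$ and all $a=1,\dots,r-1$.
\end{enumerate}
The following statement is \cite[Theorem 2.1]{Costa} with hypothesis (iii) removed.

\begin{theorem}[Generalized CS-Criterion]\label{thm:main}
Let $\Lambda\subset\RR^d$ be a compact set with HBD at most $\gamma$, and let $\{T_{n,\lambda}:n\in\NN,\lambda\in\Lambda\}$ be a continuous family of operators on a separable $F$-space $X$. Let $\D\subset X$ be dense and let $S_{n,\lambda}:\D\to\D$, $n\in\NN_0$, $\lambda\in\Lambda$, be maps with $T_{n,\lambda}S_{n,\lambda}=Id$. Suppose that, for some $D>0$, every $u\in\D$ has the following two properties.
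\begin{enumerate}[label={\upshape(CS\arabic*)},leftmargin=3.5em]
\item\label{CS1} There are $\kappa\in\NN$ and a summable sequence $(c_k)_k$ of positive numbers such that
\[
\|T_{n+k,\lambda}S_{n,\mu}u\|\leq c_k\quad\text{and}\quad\|T_{n,\lambda}S_{n+k,\mu}u\|\leq c_k
\]
whenever $n\geq0$, $k\geq\kappa$ and $\lambda,\mu\in\Lambda$ satisfy $\|\lambda-\mu\|\leq D\big(\frac{k}{n+k}\big)^{1/\gamma}$.
\item\label{CS2} For every $\eta>0$ there is $\tau>0$ such that $\|T_{n,\lambda}S_{n,\mu}u-u\|\leq\eta$ whenever $n\geq1$ and $\lambda,\mu\in\Lambda$ satisfy $\|\lambda-\mu\|\leq\tau/n^{1/\gamma}$.
\end{enumerate}
Then the common universal vectors of the family form a dense $G_\delta$ subset of $X$.
\end{theorem}

The geometry enters through one lemma, proved in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:key}
Let $K$ have HBD at most $\gamma$, with constants $r$ and $\rho$. Assume that $\diam(K)\leq\rho$ and $D\geq(6r)^{1/\gamma}\rho$. Let $N=r^s$ with $s\in\NN$, and define $n_k$ by \eqref{eq:times}. Then there are a finite set $J\subset\NN$ and sets $\Gamma_k$, $k\in J$, with union $K$, such that for all $k$ and all $j<l$ in $J$,
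\begin{enumerate}[label={\upshape(\alph*)}]
\item $n_k\geq N$ and $n_l-n_j\geq N$;
\item $\diam(\Gamma_k)\leq D/(Nn_k)^{1/\gamma}$;
\item $\|\lambda-\mu\|\leq D\big(\frac{n_l-n_j}{n_l}\big)^{1/\gamma}$ for all $\lambda\in\Gamma_j$ and $\mu\in\Gamma_l$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first cut $\Lambda$ into small pieces. Choose $m_0\in\NN$ so that $\rho_0=\rho\,r^{-m_0/\gamma}$ satisfies $(6r)^{1/\gamma}\rho_0\leq D$, and consider the compact sets
\[
K_{\bf i}=\Lambda\cap\bigcap_{m\geq1}\ \bigcup_{{\bf j}\in I_r^m}\Lambda_{\bf ij}\subset\Lambda_{\bf i},\qquad{\bf i}\in I_r^{m_0}.
\]
They cover $\Lambda$. Indeed, given $\lambda\in\Lambda$, some ${\bf i}$ satisfies $\lambda\in\bigcup_{{\bf j}\in I_r^m}\Lambda_{\bf ij}$ for infinitely many $m$, hence for all $m$ by (ii). Each $K_{\bf i}$, with the cells $\Lambda_{\bf ij}$ and the constants $r$ and $\rho_0$, satisfies the hypotheses of Lemma \ref{lem:key}.

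For $K$ one of these pieces and $V\subset X$ open and non-empty, let
\[
A(K,V)=\{u\in X:\forall\lambda\in K,\ \exists n\in\NN,\ T_{n,\lambda}u\in V\}.
\]
This set is open, because $K$ is compact and the family is continuous. Intersecting over all the pieces $K$ and all $V$ in a countable basis gives the set of common universal vectors. By Baire's theorem, it remains to show that $A(K,V)$ is dense.

Fix $u_0\in\D$, $v\in V\cap\D$, and $\eta>0$ so small that $V$ contains the closed ball of centre $v$ and radius $4\eta$. Take $\kappa$ and $(c_k)_k$ for which \ref{CS1} holds for both $u_0$ and $v$, and take $\tau$ from \ref{CS2} for $v$ and $\eta$. Let $N=r^s$ be so large that
\[
N\geq\kappa,\qquad\sum_{k\geq N}c_k\leq\eta,\qquad D/N^{1/\gamma}\leq\tau.
\]
Apply Lemma \ref{lem:key}, discard the empty $\Gamma_j$, pick $\lambda_j\in\Gamma_j$, and put
\[
u=u_0+\sum_{j\in J}S_{n_j,\lambda_j}v.
\]
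By (a) and by \ref{CS1} with $n=0$ and $\lambda=\mu$, we have $\|u-u_0\|\leq\sum_jc_{n_j}\leq\eta$.

Now let $\lambda\in K$, say $\lambda\in\Gamma_l$. In the same way, $\|T_{n_l,\lambda}u_0\|\leq c_{n_l}\leq\eta$. By (b) and \ref{CS2}, $\|T_{n_l,\lambda}S_{n_l,\lambda_l}v-v\|\leq\eta$. For $j\neq l$, properties (a) and (c) allow us to use \ref{CS1} with $n=\min(n_j,n_l)$ and $k=|n_l-n_j|$, so
\[
\|T_{n_l,\lambda}S_{n_j,\lambda_j}v\|\leq c_{|n_l-n_j|}.
\]
Each $k\geq N$ equals $|n_l-n_j|$ for at most two values of $j$. Therefore
\[
\|T_{n_l,\lambda}u-v\|\leq\eta+\eta+2\sum_{k\geq N}c_k\leq4\eta,
\]
and $u\in A(K,V)$. As $u_0\in\D$ is arbitrary and $\eta$ is arbitrarily small, $A(K,V)$ is dense.
\end{proof}

\section{Some fractals and their homogeneous box dimensions}\label{sec:fractals}

With no ordering to check, the examples of \cite{BCM,Costa} follow directly from the definition.
\begin{itemize}
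\item Every compact subset of $\RR^d$ has HBD at most $d$. Use the dyadic subcubes of a cube containing it, with $r=2^d$.
\item A $\beta$-H\"older curve has HBD at most $1/\beta$. Use the images of the dyadic intervals, with $r=2$.
\item The attractor $\Lambda$ of $r$ similarities $\varphi_0,\dots,\varphi_{r-1}$ of ratio $c\in(0,1)$ has HBD at most $\log r/\log(1/c)$. Use the cells $\varphi_{i_1}\circ\cdots\circ\varphi_{i_m}(\Lambda)$. This covers the Sierpi\'nski gasket and the Koch curve. It also covers the Cantor dust of ratio $1/4$, for which $r=4$, $c=1/4$ and $\gamma=1$.
\end{itemize}

\begin{remark}
Condition (iii) can be obtained by enlarging the cells. Start from non-empty cells satisfying (i) and (ii), and replace each cell of resolution $m$ by its closed neighbourhood of radius $\rho\,r^{-(m-2)/\gamma}$. Then (ii) persists, and so does (i) with a larger $\rho$. For all digits $a,b$, the enlarged $\Lambda_{{\bf i},a,b}$ contains the original $\Lambda_{\bf i}$, which gives (iii).

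Read literally, \cite[Theorem 2.1]{Costa} thus applies to the Cantor dust, although its proof is designed for enumerations without jumps and the dust is left there as an open case. Theorem \ref{thm:main} covers both the literal statement and the intended one. This is also why we do not simply transport the harmonic partition of $[0,1]$ along a $(1/\gamma)$-H\"older curve, as is done for $\gamma=1$ in \cite[Theorem 1.1]{BCM}: the dust of ratio $1/4$ lies on no Lipschitz curve.
\end{remark}

\section{Applications}\label{sec:app}

We first recover the $d$-dimensional CS-Criterion \cite[Theorem 1.4]{Costa}, with no use of Hilbert curves.

\begin{corollary}
Let $\Lambda\subset\RR^d$ be $\sigma$-compact. If the hypotheses of Theorem \ref{thm:main} on the operators hold with $\gamma=d$ on every compact subset of $\Lambda$, then the common universal vectors form a dense $G_\delta$ subset of $X$.
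\end{corollary}

\begin{proof}
Write $\Lambda$ as a countable union of compact sets. Each has HBD at most $d$, so Theorem \ref{thm:main} and Baire's theorem apply.
\end{proof}

The verification for weighted shifts is the usual one, as in \cite[Section 4]{Costa}.

\begin{proof}[Proof of Corollary \ref{cor:shifts}]
Let $(e_l)_{l\geq0}$ be the canonical basis, so that $B_xe_0=0$ and $B_xe_l=w_l(x)e_{l-1}$ for $l\geq1$. Put $F_xe_l=e_{l+1}/w_{l+1}(x)$. Choose $0<a<b$ with $\Lambda\subset[a,b]^d$. Since $0<n^\alpha-(n-1)^\alpha\leq1$, the map $x\mapsto B_x$ is norm continuous on $[a,b]$.

We apply Theorem \ref{thm:main} with $\gamma=1/\alpha$, $D=a/2$ and $\D=c_{00}^d$, taking for $T_{n,\lambda}$ and $S_{n,\lambda}$ the products of the $B_{\lambda(i)}^n$ and of the $F_{\lambda(i)}^n$. By linearity it is enough to check \ref{CS1} and \ref{CS2} in one coordinate and for one vector $e_l$. For $x,y\in[a,b]$ we have $B_x^{n+k}F_y^ne_l=0$ if $k>l$, and $B_x^nF_y^{n+k}e_l=\exp(E)\,e_{l+k}$, where
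\[
E=(x-y)\big((l+n+k)^\alpha-l^\alpha\big)-x\big((l+k)^\alpha-l^\alpha\big).
\]
Note that $0\leq(l+n+k)^\alpha-l^\alpha\leq(n+k)^\alpha$. If $|x-y|\leq Dk^\alpha/(n+k)^\alpha$, then $E\leq bl^\alpha-ak^\alpha/2$, which gives \ref{CS1}. If $k=0$ and $|x-y|\leq\tau/n^\alpha$, then $|E|\leq\tau$, which gives \ref{CS2}.
\end{proof}

For $\alpha=1$ we have $B_x=e^xB$, and we obtain the following.

\begin{corollary}
Let $\mathcal C\subset(0,+\infty)^2$ be a Cantor dust with uniform dissection ratio $1/4$. The operators $e^xB\times e^yB$, $(x,y)\in\mathcal C$, have a common hypercyclic vector on $c_0\times c_0$ and on $\ell_p\times\ell_p$, $1\leq p<+\infty$.
\end{corollary}

\section{Covering sets of homogeneous box dimension at most \texorpdfstring{$\gamma$}{gamma}}\label{sec:covering}

\subsection{What the covering and the times look like}

We start from the $N^2$ cells of resolution $2s$. We keep the first one, refine the second twice, the third four times, and so on. A cell that is refined $p$ times yields $r^p$ pieces, which we number lexicographically from $r^p$ to $2r^p-1$.

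Consecutive pieces may be far apart when the enumeration leaves a large cell, and (c) then asks for a long pause in $(n_k)$. The $h$-th term of \eqref{eq:times} supplies it: this term increases by $r^h$ whenever the enumeration leaves a cell made of $Nr^h$ pieces. For example, if $r=N=2$, the gaps between $n_{16},n_{17},\dots,n_{31}$ are
\[
2,\ 3,\ 2,\ 5,\ 2,\ 3,\ 2,\ 9,\ 2,\ 3,\ 2,\ 5,\ 2,\ 3,\ 2.
\]
Each scale $h$ adds at most $k/N$ to $n_k$, and fewer than $2N^2$ scales occur. So all the pauses together at most triple the classical time $Nk$.

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:lemma}

Let $(\Lambda_{\bf i})$ be the cells of $K$. There are $N^2$ words of length $2s$. Label them ${\bf w}_p$, where $p$ runs over the \emph{even} integers with $0\leq p<2N^2$. For each such $p$ let
\[
J_p=\{k\in\NN:r^p\leq k<2r^p\},
\]
and let $J$ be the union of these disjoint sets. The elements of $J_p$ are the integers written in base $r$ as the digit $1$ followed by a word ${\bf a}$ of length $p$. For such an integer $k$, put
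\[
\Gamma_k=K\cap\Lambda_{{\bf w}_p{\bf a}}.
\]
These sets cover $K$. Indeed, a point of $K$ lies in a cell of resolution $2s+2N^2$, whose word begins with some ${\bf w}_p{\bf a}$, and (ii) applies.

\medskip
\noindent\emph{Proof of} (a). Every term of the sum in \eqref{eq:times} is non-negative and non-decreasing in $k$. Hence $n_k\geq N$, and $n_l-n_j\geq N(l-j)$ for $j<l$.

\medskip
\noindent\emph{Proof of} (b). Let $k\in J_p$. Every term of the sum in \eqref{eq:times} is at most $k/N$, and the terms with $h\geq p$ vanish because $k<2r^p\leq Nr^h$. As $p<2N^2$, we get
\begin{equation}\label{eq:size}
n_k\leq3Nk\leq6Nr^p.
\end{equation}
Since $\Gamma_k$ lies in a cell of resolution $2s+p$,
\[
\diam(\Gamma_k)\leq\frac{\rho}{(N^2r^p)^{1/\gamma}}\leq\frac{6^{1/\gamma}\rho}{(Nn_k)^{1/\gamma}}\leq\frac{D}{(Nn_k)^{1/\gamma}}.
\]

\medskip
\noindent\emph{Proof of} (c). Let $j<l$ be in $J$, with $l\in J_p$. Let $\lambda\in\Gamma_j$ and $\mu\in\Gamma_l$, and write $\delta=(n_l-n_j)/n_l$.

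If $j\notin J_p$, then $j<2r^{p-2}\leq l/2$. By \eqref{eq:size}, $n_l-n_j\geq Nl/2\geq n_l/6$. Thus
\[
\|\lambda-\mu\|\leq\rho\leq\rho\,(6\delta)^{1/\gamma}\leq D\delta^{1/\gamma}.
\]

If $j\in J_p$, let $r^t$, with $0\leq t<p$, be the place value of the leftmost digit at which $j$ and $l$ differ. Then $\lfloor j/r^t\rfloor<\lfloor l/r^t\rfloor$, and so
\[
n_l-n_j\geq r^{t-s}.
\]
For $t\geq s$ this comes from the term $h=t-s$ of \eqref{eq:times}, and for $t<s$ it follows from (a). Put $m=2s+p-t-1$. By \eqref{eq:size},
\[
\delta\geq\frac{r^{t-s}}{6Nr^p}=\frac{r^{-m}}{6r}.
\]
The words defining $\Gamma_j$ and $\Gamma_l$ have the same first $m$ digits, so $\lambda$ and $\mu$ lie in one cell of resolution $m$. Therefore
\[
\|\lambda-\mu\|\leq\rho\,r^{-m/\gamma}\leq\rho\,(6r\delta)^{1/\gamma}\leq D\delta^{1/\gamma}.
\]
The lemma is proved. \qed

\section{Open problems and perspectives}\label{sec:prob}

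Our argument still uses homogeneity, both to number the cells and to cut $\Lambda$ into pieces whose constant $\rho$ is small compared with $D$. We do not know whether a bound on covering numbers is enough.

\begin{problem}
Does Theorem \ref{thm:main} hold for every compact set that can be covered by $O(\varepsilon^{-\gamma})$ balls of radius $\varepsilon$, as $\varepsilon\to0$?
\end{problem}

The question about the graph of the Takagi function \cite[Problem 6.5]{Costa} is not settled by the present argument either.

\begin{thebibliography}{9}

\bibitem{AG} E. Abakumov and J. Gordon, Common hypercyclic vectors for multiples of backward shift, J. Funct. Anal. 200 (2003), 494--504.

\bibitem{BCM} F. Bayart, F. Costa Jr. and Q. Menet, Common hypercyclic vectors and dimension of the parameter set, Indiana Univ. Math. J. 71 (2022); arXiv:2103.13152.

\bibitem{BM} F. Bayart and \'E. Matheron, Dynamics of Linear Operators, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

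\bibitem{Costa} F. Costa Jr., Self-similar fractals and common hypercyclicity, arXiv:2306.16026.

\bibitem{CEMM} F. Costa Jr., R. Ernst, M. Mestiri and A. Mouze, Existence and non-existence in common hypercyclicity and its frequent variants, arXiv:2609.19219.

\bibitem{CS} G. Costakis and M. Sambarino, Genericity of wild holomorphic functions and common hypercyclic vectors, Adv. Math. 182 (2004), 278--306.

\end{thebibliography}

\end{document}
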